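\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{rem}[thr]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumodd}{\sum_{r\ \mathrm{odd}}}

\title{On products of distances in sets of diameter $2$: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Herzog and Piranian asked how large the product of the distances between $n$ points of a given diameter can be. Cambie, Decadt, Dong, Hu and Tang restricted the diameter graph of an optimal set and proved two asymptotic lower bounds, one for $6\mid n$ and a weaker one for all even $n$. We give short, self-contained proofs of these three theorems. Both bounds follow from a single construction, which reaches the better constant along all even $n$. Its diameter is controlled by the triangle inequality, and its product of distances is computed by Parseval's identity.
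\end{abstract}

\section{Introduction}

\subsection{Motivation}
For $P=\{z_1,\dots,z_n\}\subset\C$, put
\[
\Delta(P)=\prod_{j\ne k}|z_j-z_k|,
\]
the absolute discriminant of the monic polynomial with zero set $P$. Erd\H{o}s, Herzog and Piranian~\cite{EHP} asked for the maximum $\Delta_{\max}(n)$ of $\Delta(P)$ subject to $\diam(P)\le2$. This is Problem \#1045 in~\cite{Bloom}. The maximum exists by compactness, and we call a set attaining it a \emph{maximizer}. Its \emph{diameter graph} joins two points when they are at distance $2$.

\subsection{Normalization and regular polygons}
Write $\oD(P)=\Delta(P)/n^n$ and $\oD_{\max}(n)=\Delta_{\max}(n)/n^n$. The derivative of $z^n-1$ has modulus $n$ at each of its zeros, so the $n$th roots of unity have $\oD=1$. For even $n$ they have diameter $2$. For odd $n\ge3$ their diameter is $2\cos(\pi/2n)$, and rescaling gives
\begin{equation}\label{eq:odd}
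\oD_{\max}(n)\ge\cos(\pi/2n)^{-n(n-1)}\longrightarrow e^{\pi^2/8}\qquad(n\text{ odd}).
\end{equation}

\subsection{Background}
Danzer and Pommerenke~\cite{DP} showed that the regular polygon is not optimal for even $n\ge4$. Sothanaphan~\cite{So} gained a constant factor, about $1.0378$, along even $n$. Cambie, Decadt, Dong, Hu and Tang~\cite[Theorems 2 and 3]{CDDHT} obtained the constants
\[
C_*=\frac{3^{9/4}}{8}\exp\Bigl(\frac{\pi^2-2\sqrt3\,\pi}{8}\Bigr)\approx1.304457,
\qquad
C_0=\exp\Bigl(\frac7{24}\zeta(3)-\frac{\pi^4}{864}\Bigr)\approx1.26853
\]
along multiples of $6$ and along all even $n$, respectively. For $C_*$ they glue six arcs into a polygon, determine its diameter, sort the pairs of vertices into three regimes, and evaluate three double integrals with Maple. For $C_0$ they use a different, radial perturbation of the regular polygon, with its own diameter estimate and a computation with Fej\'er means. Their structure theorem~\cite[Theorems 1 and 10]{CDDHT} rests on Woodall's classification of straight thrackles~\cite{Wo}.

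We also recall an announcement that the maximizers have been determined for all sufficiently large $n$. We have not been able to consult such a proof and use nothing from it. What we offer here is a short argument, and we claim no priority for the statements.

\subsection{Main contributions}
We begin with the structure theorem of~\cite{CDDHT}, in its sharper form. A \emph{caterpillar} is a tree that becomes a path when its leaves are deleted.

\begin{thr}\label{thr:structure}
For $n\ge3$, the diameter graph of a maximizer is a caterpillar, or an odd cycle with some (possibly no) leaves attached. In particular, it is a caterpillar or unicyclic.
\end{thr}

Our main point is that one construction replaces both of those in~\cite{CDDHT}.

\begin{thr}\label{thr:even}
For every even $n\ge4$ there is an explicit set $P_n$ of $n$ points with $\diam(P_n)=2$ such that $\oD(P_n)\to C_*$ as $n\to\infty$ along the even integers.
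\end{thr}

\begin{cor}\label{cor:all}
Along all integers, $\liminf_{n\to\infty}\oD_{\max}(n)\ge C_*$. Moreover, $C_*>C_0>1$.
\end{cor}

Theorem~\ref{thr:even} for $6\mid n$ is the first assertion of~\cite[Theorem 2]{CDDHT}. Corollary~\ref{cor:all} contains its second assertion, $\liminf\oD_{\max}(n)\ge C_*^{1/9}>1$, and it also contains~\cite[Theorem 3]{CDDHT}.

We move each root of unity $e^{i\theta}$ by a small multiple of a $\pi$-periodic Lipschitz function $f(\theta)$. This scheme and the expansion in Lemma~\ref{lem:expansion} are due to Sothanaphan~\cite{So}, and the idea of evaluating the quadratic term by Fourier series comes from~\cite[Appendix D]{CDDHT}. Both papers move the points radially. The simplification comes from prescribing $f'$ instead, with $|f'|=1$. The diameter bound is then immediate, and $3\mid n$ is never needed. Our $f$ is a continuous version of the six-arc polygon of~\cite{CDDHT}; see Remark~\ref{rem:arcs}.

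\subsection{Organization and notation}
Section~\ref{sec:structure} proves Theorem~\ref{thr:structure}. Section~\ref{sec:even}, which is independent of it, proves Theorem~\ref{thr:even} and Corollary~\ref{cor:all}. We do not address upper bounds for $\oD_{\max}$. All constants in $O(\cdot)$ are absolute, and $\sumodd$ runs over $r=1,3,5,\dots$.

\subsection{Declaration of AI usage}
This note was written by an AI assistant. No proof in it relies on machine computation.

\section{The diameter graph of a maximizer}\label{sec:structure}

Let $P$ be a maximizer with $n\ge3$, and let $G$ be its diameter graph. The points are distinct, since $\Delta(P)>0$. The first lemma condenses the translation argument of~\cite[Section 2]{CDDHT}.

\begin{lem}\label{lem:connected}
The graph $G$ is connected.
\end{lem}

\begin{proof}
Suppose that $P$ splits into nonempty parts $A$ and $B$ with no edge between them. For all small $w\in\C$, the set $(A+w)\cup B$ has diameter at most $2$, and
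\[
\Delta\bigl((A+w)\cup B\bigr)=\Delta(A)\Delta(B)\,|q(w)|^2,\qquad q(w)=\prod_{a\in A,\ b\in B}(w+a-b).
\]
So the modulus of the nonconstant polynomial $q$ has a local maximum at $0$. This contradicts the maximum modulus principle.
\end{proof}

In place of Woodall's theorem we use a classical observation, familiar from the proof of the Hopf--Pannwitz bound in~\cite{Er}.

\begin{lem}\label{lem:leaf}
Among any three neighbours of a vertex of $G$, at least one is a leaf.
\end{lem}

\begin{proof}
Place the vertex at $0$. The three neighbours have modulus $2$ and mutual angles at most $\pi/3$, so they can be named $a,b,c$ with $b=\lambda a+\mu c$ and $\lambda,\mu>0$. The strict triangle inequality gives $\lambda+\mu>1$. Let $x\in P\setminus\{0\}$. For $|y|=2$ we have $|x-y|^2-4=|x|^2-2\langle x,y\rangle$. Hence $2\langle x,a\rangle\ge|x|^2$ and $2\langle x,c\rangle\ge|x|^2$, so
\[
2\langle x,b\rangle\ge(\lambda+\mu)|x|^2>|x|^2 .
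\]
This says that $|x-b|<2$. Thus $0$ is the only neighbour of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:structure}]
Delete the leaves of $G$. By Lemmas~\ref{lem:connected} and~\ref{lem:leaf}, what remains is connected and has maximum degree at most $2$, so it is a path or a cycle. Hence $G$ is a caterpillar or a cycle with leaves attached.

That the cycle is odd follows by the usual crossing argument. Each point of $P$ lies on the boundary of a disc containing $P$, namely the disc of radius $2$ about a neighbour. So each point is a vertex of $\conv P$. Two edges with four distinct ends must therefore cross: otherwise they would be opposite sides of a convex quadrilateral, whose diagonals would have total length greater than $4$. Now let $v_1\cdots v_k$ be the cycle, with $k\ge4$. The edges $v_3v_4,\dots,v_{k-1}v_k$ cross $v_1v_2$, so $v_3,\dots,v_k$ alternate between the two sides of the line $v_1v_2$. The edges $v_2v_3$ and $v_kv_1$ cross, so $v_3$ and $v_k$ are on the same side. Thus $k$ is odd.
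\end{proof}

\section{One construction for all even $n$}\label{sec:even}

\subsection{The construction and its diameter}
Define $f:\R\to\C$ by
\[
f(x)=\int_0^x\sgn(\sin3t)\,e^{it}\,dt .
\]
The integrand has modulus at most $1$ and period $\pi$. Its integral over $[0,\pi]$ is
$(1-e^{i\pi/3}+e^{2i\pi/3})\int_0^{\pi/3}e^{it}\,dt=0$. Therefore
\begin{equation}\label{eq:f}
f(x+\pi)=f(x),\qquad|f(x)-f(y)|\le|x-y|.
\end{equation}
For even $n\ge4$, let $P_n=\{z_0,\dots,z_{n-1}\}$, where
\[
z_j=e^{i\theta_j}+\eps_nf(\theta_j),\qquad\theta_j=\frac{2\pi j}{n},\qquad\eps_n=\frac{1-\cos(\pi/n)}{\pi/n}.
\]
Note that $\eps_n\le\pi/(2n)$ and $n\eps_n\to\pi/2$.

\begin{lem}\label{lem:diam}
We have $\diam(P_n)=2$.
\end{lem}

\begin{proof}
As $n$ is even, for any $j,k$ we can write $\theta_k\equiv\theta_j+\pi+2\alpha\pmod{2\pi}$, where $\alpha$ is an integer multiple of $\pi/n$ and $|\alpha|\le\pi/2$. By~\eqref{eq:f},
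\[
|z_j-z_k|\le|1+e^{2i\alpha}|+\eps_n|f(\theta_j)-f(\theta_j+2\alpha)|\le2\cos\alpha+2\eps_n|\alpha| .
\]
If $\alpha=0$, the distance is exactly $2$. Otherwise $|\alpha|\ge\pi/n$. Since $1-\cos t$ is convex on $[0,\pi/2]$ and vanishes at $0$, the ratio $(1-\cos t)/t$ increases there. Hence $\eps_n|\alpha|\le1-\cos\alpha$, and the distance is at most $2$.
\end{proof}

\subsection{Reduction to a quadratic term}
Set
\[
\rho(x,y)=\frac{f(x)-f(y)}{e^{ix}-e^{iy}},\qquad J=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\rho(x,y)^2\,dx\,dy,
\]
with $\rho(x,y)=0$ when $e^{ix}=e^{iy}$. The shorter arc between two points of the unit circle is at most $\pi/2$ times their chord, so~\eqref{eq:f} gives
\begin{equation}\label{eq:rho}
|\rho(x,y)|\le\pi/2,\qquad\rho(x+\pi,y+\pi)=-\rho(x,y).
\end{equation}

\begin{lem}\label{lem:expansion}
The points $z_j$ are distinct, and $\log\oD(P_n)\to-\frac{\pi^2}{8}\re J$ along even $n$.
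\end{lem}

\begin{proof}
With $\rho_{jk}=\rho(\theta_j,\theta_k)$ we have $z_j-z_k=(e^{i\theta_j}-e^{i\theta_k})(1+\eps_n\rho_{jk})$. Since $|\eps_n\rho_{jk}|\le\pi^2/(4n)<1$, the points are distinct. The roots of unity have $\oD=1$, so $\oD(P_n)=\prod_{j,k}|1+\eps_n\rho_{jk}|$. By~\eqref{eq:rho}, shifting both indices by $n/2$ turns this product into $\prod_{j,k}|1-\eps_n\rho_{jk}|$. Multiplying the two expressions, we get
\[
\log\oD(P_n)=\frac12\sum_{j,k}\log\bigl|1-\eps_n^2\rho_{jk}^2\bigr|
=-\frac{(n\eps_n)^2}{2}\,\re\Bigl(\frac1{n^2}\sum_{j,k}\rho_{jk}^2\Bigr)+O(n^{-2}).
\]
The function $\rho^2$ is bounded and continuous outside a null set, hence Riemann integrable. So the average in brackets tends to $J$, while $(n\eps_n)^2/2\to\pi^2/8$.
\end{proof}

\subsection{Evaluation of the limit}

\begin{lem}\label{lem:J}
We have $\displaystyle-\frac{\pi^2}{8}J=\sumodd\frac1{r^2(3r+1)}$.
\end{lem}

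\begin{proof}
The series $\sgn(\sin3t)=\frac4\pi\sumodd\frac{\sin3rt}{r}$ converges in $L^2[0,2\pi]$, so we may multiply it by $e^{it}$ and integrate term by term. With $u=e^{ix}$ and $v=e^{iy}$, this gives
\[
f(x)-f(y)=-\frac2\pi\sumodd\left(\frac{u^{1+3r}-v^{1+3r}}{r(3r+1)}+\frac{u^{1-3r}-v^{1-3r}}{r(3r-1)}\right).
\]
For $u\ne v$, division by $u-v$ produces finite geometric sums:
\[
\rho(x,y)=-\frac2\pi\sumodd\left(\frac1{r(3r+1)}\sum_{a=0}^{3r}u^av^{3r-a}-\frac1{r(3r-1)}\sum_{a=1}^{3r-1}u^{-a}v^{-(3r-a)}\right).
\]
The monomials here are all distinct, hence orthonormal on the torus, and the $r$th term has squared norm $O(r^{-3})$. So the series also converges in $L^2$, and it is the Fourier series of $\rho$. By Parseval's identity, $J=\sum_{a,b\in\mathbb Z}c_{a,b}\,c_{-a,-b}$, where $c_{a,b}$ is the coefficient of $u^av^b$. Each $r$ supplies $3r-1$ pairs of mutually inverse monomials, and each pair is counted twice. Thus
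\[
J=\frac4{\pi^2}\sumodd2(3r-1)\cdot\frac{-1}{r^2(3r+1)(3r-1)}=-\frac8{\pi^2}\sumodd\frac1{r^2(3r+1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:even}]
By Lemmas~\ref{lem:diam}--\ref{lem:J}, it remains to check that
\begin{equation}\label{eq:series}
\sumodd\frac1{r^2(3r+1)}=\log C_* .
\end{equation}
We have
\[
\frac1{r^2(3r+1)}=\frac1{r^2}-9\Bigl(\frac1{3r}-\frac1{3r+1}\Bigr)=\frac1{r^2}-9\int_0^1x^{3r-1}(1-x)\,dx .
\]
Summing over odd $r$ by monotone convergence gives $\pi^2/8-I$, where
\begin{align*}
I=\int_0^1\frac{9x^2(1-x)}{1-x^6}\,dx
&=\int_0^1\left(\frac3{x+1}-\frac92\cdot\frac{x+1}{x^2+x+1}+\frac32\cdot\frac{x+1}{x^2-x+1}\right)dx\\
&=3\log2-\frac92\Bigl(\frac{\log3}2+\frac\pi{6\sqrt3}\Bigr)+\frac32\cdot\frac\pi{\sqrt3}
=\log\frac8{3^{9/4}}+\frac{\sqrt3\,\pi}4 .
\end{align*}
This is~\eqref{eq:series}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
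Sum the inequalities
\[
0<\frac1{3r^3}-\frac1{9r^4}=\frac{9r^2-1}{9r^2}\cdot\frac1{r^2(3r+1)}<\frac1{r^2(3r+1)}<\frac1{r^2}
\]
over odd $r$. Since $\sumodd r^{-3}=\frac78\zeta(3)$ and $\sumodd r^{-4}=\pi^4/96$, we obtain
$0<\log C_0<\log C_*<\pi^2/8$. Now use Theorem~\ref{thr:even} for even $n$ and~\eqref{eq:odd} for odd $n$.
\end{proof}

\begin{rem}[The six-arc polygon]\label{rem:arcs}
If $6\mid n$, then $\sgn(\sin3t)$ is constant on each interval $(\theta_j,\theta_{j+1})$, and
\[
z_{j+1}-z_j=(1\mp i\eps_n)(e^{i\theta_{j+1}}-e^{i\theta_j}),
\]
the sign changing every $n/6$ steps. Replacing $\eps_n$ by $\tan(\pi/2n)$ gives, up to congruence, the polygon of~\cite[Section 4]{CDDHT}. The limit in Lemma~\ref{lem:expansion} uses only $n\eps_n\to\pi/2$, so our computation yields the limit $C_*$ for that polygon as well.
\end{rem}

\end{document}
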